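\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\real}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Every Rectangle Placement Exactly Once: \\ {\large A Smallest Irredundant Set of Representations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of representations is \emph{complete} if each non-overlapping placement of $n$ rectangles satisfies the spatial relations prescribed by one of its members. We call it \emph{irredundant} if, moreover, the placements can be shared out among its members in disjoint convex parts.

Silvanus and Vygen found a complete set of size
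$n!\,p_n=\Theta(\frac{n!}{n^6}(\frac{11+5\sqrt5}{2})^n)$,
where $p_n$ counts plane permutations, and proved a lower bound of
$\Omega(\frac{n!}{n^4}(4+2\sqrt2)^n)$.
We show that their set is irredundant, and we prove a lower bound that matches it exactly: for every $n$, the placements cannot be partitioned into fewer than $n!\,p_n$ convex sets.

The construction stays optimal under every convex restriction of the widths. For rectangles of equal width, or of equal height, it needs at most $n!\cdot 6.731^{n-1}$ sequence pairs. This is exponentially fewer than any set that is complete for arbitrary rectangles.
\end{abstract}

\section{Introduction}

A \emph{representation} prescribes, for each pair out of $n$ axis-parallel rectangles, one of the spatial relations west, south, east and north. The placements that obey it form a convex set. A \emph{complete} set of representations thus covers the non-convex space of non-overlapping placements by convex sets, and exact placement algorithms treat these one at a time.

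The $(n!)^2$ sequence pairs form a complete set \cite{Jerrum,Murata}. Silvanus and Vygen \cite{SV} proved that $n!\,p_n=\Theta(n!\,C^n/n^6)$ of them suffice and that $\Omega(n!\,c^n/n^4)$ representations are necessary. Here $p_n$ is the number of plane permutations, $C=\frac{11+5\sqrt5}{2}\approx11.090$, and $c=4+2\sqrt2\approx6.828$.

Such covers list placements repeatedly. Already for two rectangles, the second may be both east and north of the first. In this example the repetition is easily removed: if we use north and south only when neither west nor east holds, we get four disjoint convex sets. We call a complete set \emph{irredundant} if its convex sets can be trimmed to a convex partition. Partitions are what one needs in order to integrate or sample piece by piece. They also arise as the feasible leaves of any exhaustive search that branches on a linear inequality and its negation.

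In this paper, we strengthen both bounds of \cite{SV} in this direction, and we show that they then meet. The sequence pairs of \cite{SV} are irredundant (Theorem~\ref{thm:upper}), and every partition of the placements into convex sets has at least $n!\,p_n$ parts (Theorem~\ref{thm:lower}). So the optimum is exactly $n!\,p_n$ for every $n$. The lower bound allows arbitrary convex sets, which need not come from representations. It even holds for inclusion--exclusion formulas with arbitrary real coefficients.

Both theorems hold more generally. If the widths are prescribed, or restricted to any convex set, then the parts of our partition that remain nonempty again form a smallest convex partition. This can lower the base of the exponential considerably. For rectangles of a common width or a common height, such as standard cells in chip design, it drops from $C$ to less than $6.731$ (Theorem~\ref{thm:equal}), which is below the base $c$ of the lower bound in \cite{SV}.

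Our lower bound has two limits. It does not apply to arbitrary overlapping covers, which can be smaller (Lemma~\ref{lem:overlap}). It also requires that the sizes are free in one of the two directions.

\subsection{Related work}

The closest earlier work is \cite{SV}, from which we take the notion of a bad quartet. In his thesis \cite{Silvanus}, Silvanus computed the minimum cardinality of arbitrary complete sets for small $n$ and derived conjectures that relate it to Baxter permutations. Overlaps are free in that problem, and we do not treat it here. Encodings such as O-trees \cite{Guo} use the sizes of the rectangles and are smaller, but they describe only compacted placements.

Our partition classifies placements by the order in which the rectangles block each other vertically. Rival and Urrutia \cite{RU} identified the blocking orders of convex figures as the truncated planar lattices. Their realizability by horizontal bars is closely related to visibility representations \cite{RT,TT}, and Fusy, Narmanli and Schaeffer \cite{FNS} gave a bijection between embedded planar lattices and plane permutations. Lemmata~\ref{lem:partition} and~\ref{lem:plane} are therefore essentially a translation of known ideas to sequence pairs; we give direct proofs. The walks in Section~\ref{sec:equal} are modeled on those of \cite{KMSW,FNS}.

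The lower bound is a rank argument, in the tradition of Graham and Pollak \cite{GP} and of Mehlhorn and Schmidt \cite{MS}. The new steps are a reduction from arbitrary convex sets to products and the linear independence of certain functions attached to sequence pairs.

\subsection{Definitions}

Let $[n]=\{1,\dots,n\}$. An \emph{interval system} $z$ consists of real \emph{endpoints} $z_i^-<z_i^+$ for $i\in[n]$. The set $\I$ of interval systems is an open convex cone in $\real^{2n}$. We write $i\prec_z j$ if $z_i^+\le z_j^-$. Distinct $i$ and $j$ \emph{overlap in $z$} if neither $i\prec_z j$ nor $j\prec_z i$.

A \emph{placement} is a pair $(x,y)\in\I\times\I$, in which rectangle $i$ is $[x_i^-,x_i^+]\times[y_i^-,y_i^+]$. It is \emph{feasible} if no pair overlaps in both $x$ and $y$. We say that $i$ is \emph{west} of $j$, and $j$ \emph{east} of $i$, if $i\prec_x j$. \emph{South} and \emph{north} are defined in the same way by $\prec_y$. A \emph{representation} selects one of these four relations for each pair, and it \emph{represents} the placements in which all selected relations hold.

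Throughout, $\Lambda\subseteq\real_{>0}^n$ is a nonempty convex set of admissible width vectors. The main cases are $\Lambda=\real_{>0}^n$ (\emph{free widths}) and a single point (\emph{prescribed widths}). Let $\I_\Lambda$ be the convex set of all $x\in\I$ with $(x_i^+-x_i^-)_{i\in[n]}\in\Lambda$, and let $F_\Lambda$ be the set of feasible placements in $\I_\Lambda\times\I$.

A set $R$ of representations is \emph{complete for $\Lambda$} if each placement in $F_\Lambda$ is represented by a member of $R$. It is \emph{irredundant} if, in addition, $F_\Lambda$ has a partition into convex sets $K_r$, $r\in R$, such that $r$ represents all placements in $K_r$. If $\Lambda$ is not mentioned, the widths are free.

\section{Preliminaries on permutations}

A \emph{sequence pair} $\sigma=(\pi,\rho)$ consists of two permutations of $[n]$. We write $i<_\pi j$ for $\pi(i)<\pi(j)$ and put
\[
S_\sigma:=\{(i,j): i<_\pi j,\ i<_\rho j\},\qquad
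W_\sigma:=\{(i,j): i<_\pi j,\ j<_\rho i\}.
\]
These strict partial orders determine $\sigma$, and any two distinct elements are comparable in exactly one of them. We regard $\sigma$ as the representation that selects south on $S_\sigma$ and west on $W_\sigma$. A pair $(i,j)\in S_\sigma$ is an \emph{arc} of $\sigma$ if there is no $k$ with $(i,k),(k,j)\in S_\sigma$. Thus $S_\sigma$ is the transitive closure of the arcs.

\begin{theorem}[\cite{Jerrum,Murata}]\label{thm:jerrum}
Every feasible placement is represented by a sequence pair.
\end{theorem}

The next fact is immediate from the transitivity of $W_\sigma$.

\begin{observation}\label{obs:side}
Let $(j',j)\in S_\sigma$, and let $i$ be comparable in $W_\sigma$ to both $j'$ and $j$. Then $(i,j')\in W_\sigma$ iff $(i,j)\in W_\sigma$.
\end{observation}

\begin{definition}
A \emph{bad quartet} of $\sigma$ is a tuple $(a,b,c,d)$ with $a<_\pi b<_\pi c<_\pi d$ and $b<_\rho a<_\rho d<_\rho c$ such that no $e$ satisfies both $b<_\pi e<_\pi c$ and $a<_\rho e<_\rho d$. We call $\sigma$ \emph{plane} if it has no bad quartet. A permutation $\rho$ is \emph{plane} if $(\mathrm{id},\rho)$ is.
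\end{definition}

Note that the condition on $e$ holds automatically if $(a,d)$ is an arc. By relabeling, there are $n!\,p_n$ plane sequence pairs, where $p_n=1,2,6,23,104,530,\dots$ is the number of plane permutations of $[n]$.

\begin{theorem}\label{thm:known}
\begin{enumerate}[(a)]
\item \emph{\cite[Section 3.3]{SV}} A sequence pair that is not plane has a bad quartet in which $b,c$ are consecutive in $\pi$ and $a,d$ are consecutive in $\rho$.
\item \emph{\cite{BB}} Let $\rho$ be plane. If each $i$ is drawn at $(i,\rho(i))$ and the arcs of $(\mathrm{id},\rho)$ are drawn as straight segments, then no two arcs cross.
\item \emph{\cite{BGRR}} $p_n=\Theta(C^n/n^6)$.
\end{enumerate}
\end{theorem}

Exchanging $\pi$ and $\rho$ preserves $S_\sigma$, reverses $W_\sigma$, and preserves being plane. Combined with a reflection of $x$, it interchanges west and east. We call this \emph{mirroring}.

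\section{Upper bound}

We attach a convex set of placements to each sequence pair, show that these sets form a partition, and then determine which of them are nonempty.

\subsection{Cells}

\begin{definition}
Let $X_\sigma$ be the set of all $x\in\I$ such that
\begin{enumerate}[(i)]
\item $i\prec_x j$ for all $(i,j)\in W_\sigma$, and
\item $i$ and $j$ overlap in $x$ for all arcs $(i,j)$ of $\sigma$.
\end{enumerate}
Let $Y_\sigma$ be the set of all $y\in\I$ with $i\prec_y j$ for all $(i,j)\in S_\sigma$. The \emph{cell} of $\sigma$ is $X_\sigma\times Y_\sigma$.
\end{definition}

Condition (ii) says that $x_i^-<x_j^+$ and $x_j^-<x_i^+$. So cells are convex. Clearly $\sigma$ represents all placements in its cell, and $Y_\sigma\neq\emptyset$.

\begin{lemma}\label{lem:partition}
Every feasible placement $(x,y)$ lies in exactly one cell.
\end{lemma}

\begin{proof}
Among the sequence pairs that represent $(x,y)$, choose $\sigma=(\pi,\rho)$ with $|S_\sigma|$ minimum. Only condition (ii) needs proof. Suppose that it fails for an arc $(a,d)$. By mirroring we may assume $a\prec_x d$.

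As $(a,d)$ is an arc, each $e$ with $a<_\rho e<_\rho d$ has $e<_\pi a$ or $d<_\pi e$, that is, $(e,a)\in W_\sigma$ or $(d,e)\in W_\sigma$. Walking from $a$ to $d$ in the order $<_\rho$, we thus meet consecutive elements $i<_\rho j$ such that $i=a$ or $(i,a)\in W_\sigma$, and $j=d$ or $(d,j)\in W_\sigma$. Then $(i,j)\in S_\sigma$ and
\[
x_i^+\le x_a^+\le x_d^-\le x_j^-.
\]
Swapping $i$ and $j$ in $\rho$ moves $(i,j)$ from $S_\sigma$ to $W_\sigma$ and changes no other pair. The result still represents $(x,y)$, contradicting the choice of $\sigma$.

For uniqueness, let $(x,y)$ lie in the cell of any $\sigma$. The set of pairs $(i,j)$ that overlap in $x$ and have $i\prec_y j$ contains all arcs and is contained in $S_\sigma$. So its transitive closure is $S_\sigma$. On the remaining pairs, $W_\sigma$ can be read off from $x$.
\end{proof}

\subsection{Nonempty cells}

Let $x\in\I$ have $2n$ distinct endpoints. A \emph{peak} of $x$ is an open interval between two consecutive endpoints, the smaller of which is a left endpoint and the larger a right endpoint. The intersection of two overlapping intervals begins with a left endpoint and ends with a right one, so it contains a peak.

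\begin{lemma}\label{lem:chains}
For every sequence pair $\sigma$ there is an $x\in\I$ with distinct endpoints that satisfies condition (i) and has the following properties.
\begin{enumerate}[(a)]
\item If $a\prec_x b$ and $(a,b)\notin W_\sigma$, then there is a peak between $x_a^+$ and $x_b^-$.
\item Each $v\in[n]$ belongs to a chain $Q_v$ of $W_\sigma$ whose intervals cover all peaks.
\end{enumerate}
\end{lemma}

\begin{proof}
Disjoint intervals arranged in the order $<_\pi$ satisfy (i). Among all systems with distinct endpoints that satisfy (i), choose $x$ such that $\prec_x$ has the fewest pairs.

Let $a\prec_x b$, with no peak between $x_a^+$ and $x_b^-$. Within $[x_a^+,x_b^-]$, all right endpoints then precede all left endpoints. Move $x_a^+$ and $x_b^-$ into the gap between these two groups, so that they just pass each other. This removes $(a,b)$ from $\prec_x$ and changes no other pair. By minimality, $(a,b)\in W_\sigma$. This proves (a).

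For (b), start at $v$. As long as possible, go from the current element $a$ to the element $b$ whose left endpoint is the first one after $x_a^+$. No peak is skipped, so $(a,b)\in W_\sigma$ by (a). When the process stops, there is no peak further right. Proceeding symmetrically from $v$ to the left completes $Q_v$.
\end{proof}

\begin{lemma}\label{lem:plane}
$X_\sigma$ is nonempty iff $\sigma$ is plane. In that case it contains the system $x$ of Lemma~\ref{lem:chains}.
\end{lemma}

\begin{proof}
If $\sigma$ is not plane, take a bad quartet as in Theorem~\ref{thm:known}(a). Then $(a,d)$ and $(b,c)$ are arcs, and $(a,b),(c,d)\in W_\sigma$. Any $x\in X_\sigma$ would satisfy
\begin{equation}\label{eq:cycle}
x_a^+\le x_b^-<x_c^+\le x_d^-<x_a^+,
\end{equation}
which is impossible.

Now let $\sigma$ be plane, and let $x$ be as in Lemma~\ref{lem:chains}. Suppose that (ii) fails for an arc $(a,d)$; by mirroring, let $a\prec_x d$. There is a peak between $x_a^+$ and $x_d^-$, and it is covered by some $b\in Q_a$ and some $c\in Q_d$. By the position of the peak, $(a,b),(c,d)\in W_\sigma$. Hence $b<_\rho a<_\rho d<_\rho c$. In particular $b\ne c$. Since $b$ and $c$ overlap in $x$, they are not comparable in $W_\sigma$, so $(b,c)\in S_\sigma$. This gives $a<_\pi b<_\pi c<_\pi d$, and $(a,b,c,d)$ is a bad quartet, a contradiction.
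\end{proof}

Let $\Sigma_\Lambda$ be the set of sequence pairs $\sigma$ with $X_\sigma\cap\I_\Lambda\neq\emptyset$. Intersecting the cells with $\I_\Lambda\times\I$, we obtain from Lemmata~\ref{lem:partition} and~\ref{lem:plane}:

\begin{theorem}\label{thm:upper}
The set $\Sigma_\Lambda$ is complete for $\Lambda$ and irredundant, and all its members are plane. For free widths it consists of all $n!\,p_n$ plane sequence pairs.
\end{theorem}

\subsection{Rectangles of equal width}\label{sec:equal}

\begin{observation}\label{obs:degree}
If $X_\sigma$ contains a system whose intervals all have the same length, then at most two arcs enter and at most two arcs leave each element.
\end{observation}

Indeed, three arcs entering $d$, or three arcs leaving $d$, have their other ends in a chain $a,b,c$ of $W_\sigma$. Then $x_d^-<x_a^+\le x_b^-<x_b^+\le x_c^-<x_d^+$, so $d$ is wider than $b$.

\begin{lemma}\label{lem:count}
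At most $(424/63)^{n-1}$ plane sequence pairs $(\mathrm{id},\rho)$ have all in-degrees and out-degrees at most two.
\end{lemma}

\begin{proof}
We sweep the drawing of Theorem~\ref{thm:known}(b) from left to right. An arc $(i,j)$ with $i<k<j$ has $\rho(k)<\rho(i)$ or $\rho(j)<\rho(k)$. Accordingly it passes \emph{above} or \emph{below} $k$. Let $\alpha_k$ and $\beta_k$ count the arcs of these two kinds. Both numbers vanish for $k=1$ and $k=n$. If no arc leaves $k$, then $\alpha_k=0$, and if no arc enters $k$, then $\beta_k=0$.

Fix $k<n$. Let $s$ be the out-degree of $k$ and $t$ the in-degree of $k+1$. List the arcs that meet the vertical line at $k+\frac12$, from top to bottom. As arcs do not cross, the list consists of the $\alpha_k$ arcs above $k$, then the $s$ arcs leaving $k$, then the $\beta_k$ arcs below $k$. It splits likewise into blocks of sizes $\alpha_{k+1}$, $t$ and $\beta_{k+1}$. There are two kinds of steps.

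\emph{Ascent: $\rho(k)<\rho(k+1)$.} Then $(k,k+1)$ is an arc. It is the highest arc leaving $k$ and the lowest arc entering $k+1$. So $s,t\in\{1,2\}$ and
\[
\alpha_{k+1}=\alpha_k-(t-1),\qquad \beta_{k+1}=\beta_k+(s-1).
\]

\emph{Descent: $\rho(k)>\rho(k+1)$.} All arcs that pass above $k$ or leave $k$ pass above $k+1$. So there is an $\ell\ge0$ with
\[
\alpha_{k+1}=\alpha_k+s+\ell,\qquad \beta_{k+1}=\beta_k-t-\ell.
\]
Moreover $s,t\in\{0,1\}$. For two arcs $(k,c),(k,d)$ with $c<d$ would give the bad quartet $(k,k+1,c,d)$, and two arcs $(a,k+1),(b,k+1)$ with $a<b$ would give the bad quartet $(a,b,k,k+1)$.

Record for each step its kind and the numbers $s$, $t$ and, for a descent, $\ell$. This code tells us where new arcs are inserted into the list and which entries end at the next element. So it determines all arcs, hence $S_\sigma$, and hence $\rho$.

Let $u=4/3$, and give a step the weight $u^\Delta$, where $\Delta$ is the change in $\beta-\alpha$. The product of the weights along each code is $1$. It therefore suffices to show that the possible steps from any state $(\alpha,\beta)$ have total weight at most $424/63$.

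The ascents have total weight $(1+u)^2=49/9$ if $\alpha\ge1$. If $\alpha=0$, then $t=1$, and the total is $1+u=7/3$. In a descent, either $t=1$ and $\ell<\beta$, or $t=0$ and $\ell=\beta$. So the descents with a given $s$ have total weight at most
\[
u^{-s}\Bigl(\sum_{\ell=0}^{\beta-1}u^{-2\ell-1}+u^{-2\beta}\Bigr)
\le u^{-s}\sum_{\ell=0}^{\infty}u^{-2\ell-1}=\frac{12}{7}\,u^{-s},
\]
where we used $\sum_{\ell\ge\beta}u^{-2\ell-1}=\frac{12}{7}u^{-2\beta}$. The value $s=0$ occurs only if $\alpha=0$. Altogether we get at most $\frac{49}{9}+\frac97=\frac{424}{63}$ if $\alpha\ge1$, and at most $\frac73+\frac97+\frac{12}{7}=\frac{16}{3}<\frac{424}{63}$ if $\alpha=0$.
\end{proof}

Apply Theorem~\ref{thm:upper} with $\Lambda=\{(w,\dots,w):w>0\}$. Since $424/63<6.731$, Observation~\ref{obs:degree} and Lemma~\ref{lem:count} yield:

\begin{theorem}\label{thm:equal}
For $n$ rectangles of equal width and arbitrary heights, there is an irredundant complete set of at most $n!\cdot6.731^{n-1}$ sequence pairs.
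\end{theorem}

Exchanging the two axes gives the same bound for equal heights.

\section{Lower bound}

In this section we show that no convex partition of $F_\Lambda$ has fewer than $|\Sigma_\Lambda|$ parts. We first replace the parts by products. Each product then yields one vector, and the span of these vectors turns out to contain $|\Sigma_\Lambda|$ linearly independent ones.

Let $E$ be the affine hull of $\I_\Lambda$. Interiors, boundaries and Lebesgue measure refer to $E$ for the variable $x$ and to $\real^{2n}$ for the variable $y$. Recall that the boundary of a convex set has measure zero.

\begin{definition}
A \emph{signed decomposition} of $F_\Lambda$ with $N$ terms consists of convex sets $K_1,\dots,K_N\subseteq F_\Lambda$ and real numbers $c_1,\dots,c_N$ such that
\begin{equation}\label{eq:signed}
\ind_{F_\Lambda}=\sum_{k=1}^N c_k\ind_{K_k}\qquad\text{almost everywhere.}
\end{equation}
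\end{definition}

This includes convex partitions, and also convex covers whose members meet only in their boundaries.

\subsection{Flattening convex sets}

\begin{lemma}\label{lem:flat}
If $F_\Lambda$ has a signed decomposition with $N$ terms, then it has one with at most $N$ terms whose sets are products $A_k\times B_k$ of nonempty open convex sets $A_k\subseteq E$ and $B_k\subseteq\I$.
\end{lemma}

\begin{proof}
Passing to interiors, we may assume that the given sets are open. For each of them, say $K$, define
\[
A':=\{x\in E:(x,0)\in\overline K\},\qquad
B:=\{y:(x',ty)\in K\text{ for some }x'\in E,\ t>0\},
\]
and let $A$ be the interior of the closed convex set $A'$. Both $A$ and $B$ are open and convex.

\medskip\noindent
{\bf Claim:} If $x$ is not on the boundary of $A'$ and $y$ is arbitrary, then $\ind_K(x,\varepsilon y)=\ind_A(x)\ind_B(y)$ for all sufficiently small $\varepsilon>0$.

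\medskip
If $y\notin B$, both sides vanish. If $x\notin A'$, then $(x,0)$ has positive distance from $K$, and both sides vanish for small $\varepsilon$. So let $x\in A$ and $(x',ty)\in K$ with $t>0$. Put $\theta:=\varepsilon/t$ and $x'':=(x-\theta x')/(1-\theta)$. For small $\varepsilon$ we have $x''\in A'$, and
\[
(x,\varepsilon y)=\theta\,(x',ty)+(1-\theta)\,(x'',0)
\]
is a proper convex combination of a point of $K$ and a point of $\overline K$. As $K$ is open and convex, it lies in $K$. This proves the Claim.

Membership in $F_\Lambda$ does not change when $y$ is multiplied by a positive number. So the Claim gives $A\times B\subseteq F_\Lambda$. For almost every $(x,y)$, equation \eqref{eq:signed} holds at $(x,y/m)$ for all positive integers $m$. Taking $m$ large, we obtain $\ind_{F_\Lambda}=\sum_k c_k\ind_{A_k\times B_k}$ almost everywhere. Finally, discard the empty products.
\end{proof}

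\subsection{From convex sets to vectors}

The sets $Y_\sigma$ do not depend on $W_\sigma$, so their indicator functions cannot be independent. We therefore also record the horizontal order of the pairs that overlap in $y$.

Let $V$ be a real vector space with a basis vector $e_O$ for each $O\subseteq[n]^2$. For a sequence pair $\sigma$, define $f_\sigma:\I\to V$ by
\[
O_\sigma(y):=\{(i,j)\in W_\sigma: i,j\text{ overlap in }y\},\qquad
f_\sigma(y):=\ind_{Y_\sigma}(y)\,e_{O_\sigma(y)}.
\]
For $y\in Y_\sigma$, the set $O_\sigma(y)$ contains exactly one orientation of each pair that overlaps in $y$. We identify functions that agree almost everywhere.

\begin{lemma}\label{lem:span}
If $F_\Lambda$ has a signed decomposition with $N$ terms, then the functions $f_\sigma$, $\sigma\in\Sigma_\Lambda$, span a space of dimension at most $N$.
\end{lemma}

\begin{proof}
Take a decomposition into products $A_k\times B_k$ as in Lemma~\ref{lem:flat}. For a feasible placement, let $O(x,y)$ be the set of pairs $(i,j)$ that overlap in $y$ and have $i\prec_x j$.

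Let $i$ and $j$ overlap in some $y\in B_k$. Then $A_k$ is covered by the two disjoint, relatively closed sets on which $i\prec_x j$ and $j\prec_x i$, respectively. Being connected, it lies in one of them. So $O(x,y)$ is the same for all $x\in A_k$, and we may define
\[
g_k(y):=e_{O(x,y)}\quad\text{for }y\in B_k\text{ and any }x\in A_k,\qquad g_k(y):=0\quad\text{for }y\notin B_k.
\]

Now let $\sigma=(\pi,\rho)\in\Sigma_\Lambda$. Take a system in $X_\sigma\cap\I_\Lambda$ and shift each interval $i$ by $\varepsilon\pi(i)$, for a small $\varepsilon>0$. This keeps the widths and makes all inequalities defining $X_\sigma$ strict. As $\I_\Lambda$ is convex, it follows that $X_\sigma\cap\I_\Lambda$ has positive measure. By Fubini's theorem it contains an $x$ such that \eqref{eq:signed} holds at $(x,y)$ for almost every $y$. Put
\[
J:=\{k: x\in A_k,\ B_k\cap Y_\sigma\ne\emptyset\}.
\]

Let $k\in J$, and let $(i,j)$ be an arc of $\sigma$. Since $i$ and $j$ overlap in $x$, the connectedness argument above, with the axes exchanged, shows that $i\prec_y j$ for all $y\in B_k$. Hence $B_k\subseteq Y_\sigma$. For $y\in Y_\sigma$, we have $(x,y)\in F_\Lambda$ and $O(x,y)=O_\sigma(y)$. Thus \eqref{eq:signed} gives $f_\sigma=\sum_{k\in J}c_kg_k$.
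\end{proof}

\subsection{Many independent vectors}

We will test linear relations near an interval system in which all arcs are tight.

\begin{lemma}\label{lem:tight}
For every plane sequence pair $\sigma$ there is a $y\in Y_\sigma$ such that
\begin{enumerate}[(a)]
\item $y_i^+=y_j^-$ for all arcs $(i,j)$,
\item $y_j^-<y_i^+$ for all $i\in[n]$ and all minimal elements $j$ of $S_\sigma$, and
\item two endpoints coincide only if they are linked by a sequence of equations from (a).
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x\in X_\sigma$ and the chains $Q_v$ from Lemmata~\ref{lem:chains} and~\ref{lem:plane}. For a fixed $v$, define $z\in\{0,1\}^{2n}$ by
\[
z_i^-=1\iff (a,i)\in S_\sigma\text{ for some }a\in Q_v,\qquad
z_i^+=1\iff z_i^-=1\text{ or }i\in Q_v.
\]
Then $z_i^-\le z_i^+$ for all $i$. No two members of $Q_v$ are comparable in $S_\sigma$, so $z_v^-<z_v^+$.

We show that $z_i^+=z_j^-$ for each arc $(i,j)$. Clearly $z_i^+=1$ implies $z_j^-=1$. Conversely, let $(a',j)\in S_\sigma$ with $a'\in Q_v$. The intervals of $i$ and $j$ in $x$ share a peak, which is covered by some $a\in Q_v$. So $a$ is equal or comparable in $S_\sigma$ to each of $i$ and $j$. If $a=j$ or $(j,a)\in S_\sigma$, then $(a',a)\in S_\sigma$, which is impossible. Hence $(a,j)\in S_\sigma$. As $(i,j)$ is an arc, we get $a=i$ or $(a,i)\in S_\sigma$, so $z_i^+=1$.

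Let $y$ be the sum of these vectors $z$ over all $v$. Then $y\in\I$, and (a) holds. So does (b), because $y_j^-=0$ for minimal $j$ and $y_i^+\ge1$ for all $i$. To obtain (c), add a small generic constant to each class of linked endpoints. Finally, (a) implies $y\in Y_\sigma$.
\end{proof}

\begin{lemma}\label{lem:indep}
The functions $f_\tau$, where $\tau$ ranges over the plane sequence pairs, are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum_\tau\lambda_\tau f_\tau=0$ almost everywhere, with not all $\lambda_\tau$ zero. The sum depends only on the relation $\prec_y$. Shrinking all intervals slightly does not change this relation, so every such relation occurs on an open set. Hence the sum vanishes everywhere.

Choose $\sigma$ with $\lambda_\sigma\ne0$ and $|S_\sigma|$ maximum, and take $y$ from Lemma~\ref{lem:tight}. Call $(i,j)$ a \emph{contact} if $y_i^+=y_j^-$. Let $T$ be the set of plane sequence pairs $\tau$ with $y\in Y_\tau$ and $O_\tau(y)=O_\sigma(y)$.

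Let $y'$ be so close to $y$ that all strict inequalities between endpoints of $y$ persist. Then $y'\in Y_\tau$ iff $y\in Y_\tau$ and $i\prec_{y'}j$ for all contacts $(i,j)\in S_\tau$. In that case, $O_\tau(y')\supseteq O_\sigma(y)$ holds iff $\tau\in T$, because pairs that overlap in $y$ still overlap in $y'$. Adding up the coefficients of all $e_O$ with $O\supseteq O_\sigma(y)$, we obtain
\begin{equation}\label{eq:local}
\sum_{\tau\in T}\lambda_\tau\ind_{Y_\tau}(y')=0.
\end{equation}

A \emph{level} is a maximal set of at least two coinciding endpoints of $y$. Fix a level. By Lemma~\ref{lem:tight}(c), it consists of the upper endpoints of some $a_1,\dots,a_p$ and the lower endpoints of some $b_1,\dots,b_q$, with $p,q\ge1$. The $a_s$ overlap pairwise in $y$, so we can number them such that they increase in $W_\tau$ for all $\tau\in T$ at once. The same holds for the $b_t$. For $\tau\in T$ put
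\[
D_\tau:=\{(s,t)\in[p]\times[q]:(a_s,b_t)\in S_\tau\}.
\]

\noindent
{\bf Claim 1:} $D_\tau$ is a chain in the componentwise order, and $D_\sigma$ is a lattice path from $(1,1)$ to $(p,q)$, each step of which raises one coordinate by one.

\medskip
A contact in $S_\tau$ is an arc of $\tau$, since $y\in Y_\tau$ leaves no room for an element in between. Suppose that $(s,t'),(s',t)\in D_\tau$ with $s<s'$ and $t<t'$. Then any $x\in X_\tau$ satisfies \eqref{eq:cycle} with $(a,b,c,d)=(a_s,a_{s'},b_t,b_{t'})$. This contradicts $X_\tau\ne\emptyset$, so $D_\tau$ is a chain. By Lemma~\ref{lem:tight}(c), $D_\sigma$ is the edge set of a connected bipartite graph on the $p+q$ endpoints. So it has at least $p+q-1$ elements, and a chain of this size is a lattice path. Claim~1 follows.

Write this path as $d_1,\dots,d_m$, where $m=p+q-1$. Give the endpoints of the level the \emph{ranks} $0,\dots,m$ as follows. The endpoint of $a_1$ gets rank $0$, that of $b_1$ gets rank $1$, and for $k\ge2$ the endpoint that first appears in $d_k$ gets rank $k$. The rank of a pair $(s,t)$, or of the contact $(a_s,b_t)$, is the larger rank of its two endpoints. Thus $d_k$ has rank $k$.

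\medskip\noindent
{\bf Claim 2:} If $D_\tau$ contains a pair of each rank $1,\dots,m$, then $D_\sigma\subseteq D_\tau$.

\medskip
The only pair of rank $1$ is $d_1$. Assume that $d_k=(s,t)\in D_\tau$ and, by symmetry, that $d_{k+1}=(s+1,t)$. The pairs of rank $k+1$ are the $(s+1,t')$ with $t'\le t$. Of these, only $d_{k+1}$ is comparable to $d_k$. So $d_{k+1}\in D_\tau$, and Claim~2 follows by induction.

\medskip\noindent
{\bf Claim 3:} If $\tau\in T$ and $S_\tau=S_\sigma$, then $\tau=\sigma$.

\medskip
Let $i$ and $j$ be incomparable in $S_\sigma$. We have to show that $W_\sigma$ and $W_\tau$ order them in the same way. If they overlap in $y$, this holds by the definition of $T$. So let $i\prec_y j$. Follow arcs backwards from $j$ until reaching, for the first time, an element $j'$ with $y_{j'}^-<y_i^+$. Such an element is reached by Lemma~\ref{lem:tight}(b), and $y_{j'}^+\ge y_i^+$ by Lemma~\ref{lem:tight}(a). As $(j',j)\in S_\sigma$, we have $j'\ne i$, so $i$ and $j'$ overlap in $y$. Hence $W_\sigma$ and $W_\tau$ agree on $\{i,j'\}$. By Observation~\ref{obs:side} they agree on $\{i,j\}$, which proves Claim~3.

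\medskip
We now perturb all levels simultaneously. Fix a small $\delta>0$. Let $\eta$ assign a sign $\pm1$ to every endpoint of positive rank on every level. Define $y^\eta$ by moving each such endpoint by $\delta$ times its rank, so as to shrink its interval if the sign is $+1$ and to enlarge it if the sign is $-1$.

For a contact $(i,j)$, the endpoint of larger rank moves further. So $i\prec_{y^\eta}j$ iff that endpoint has sign $+1$. Consequently, for $\tau\in T$, we have $y^\eta\in Y_\tau$ iff, on every level, all endpoints whose rank occurs in $D_\tau$ have sign $+1$.

Let $T'$ be the set of $\tau\in T$ for which, on every level, all positive ranks occur in $D_\tau$. If $\operatorname{sgn}\eta$ denotes the product of all signs, then
\[
\sum_\eta\operatorname{sgn}\eta\cdot\ind_{Y_\tau}(y^\eta)=
\begin{cases}1&\text{if }\tau\in T',\\ 0&\text{if }\tau\in T\setminus T'.\end{cases}
\]
Indeed, in the first case only the all-positive $\eta$ contributes. In the second case the terms cancel in pairs when we flip the sign belonging to a missing rank. So \eqref{eq:local} yields $\sum_{\tau\in T'}\lambda_\tau=0$.

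We have $\sigma\in T'$. Let $\tau\in T'$ with $\lambda_\tau\ne0$. Every arc of $\sigma$ is a contact, so it belongs to $S_\tau$ by Claim~2. Hence $S_\sigma\subseteq S_\tau$, and equality holds by the choice of $\sigma$. Claim~3 gives $\tau=\sigma$. The last sum therefore equals $\lambda_\sigma\neq0$, a contradiction.
\end{proof}

\subsection{Completing the lower bound}

\begin{theorem}\label{thm:lower}
Let $\Lambda\subseteq\real_{>0}^n$ be nonempty and convex. Every signed decomposition of $F_\Lambda$ has at least $|\Sigma_\Lambda|$ terms. Hence the minimum size of a convex partition of $F_\Lambda$ and the minimum cardinality of an irredundant complete set for $\Lambda$ are both $|\Sigma_\Lambda|$. For free widths, both are exactly
\[
n!\,p_n=\Theta\Bigl(\frac{n!}{n^6}\Bigl(\frac{11+5\sqrt5}{2}\Bigr)^{n}\Bigr).
\]
\end{theorem}

\begin{proof}
All members of $\Sigma_\Lambda$ are plane. By Lemma~\ref{lem:indep}, their functions $f_\sigma$ span a space of dimension $|\Sigma_\Lambda|$, so Lemma~\ref{lem:span} gives the lower bound. It is attained by Theorem~\ref{thm:upper}. The asymptotic formula is Theorem~\ref{thm:known}(c).
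\end{proof}

We close by noting that irredundance cannot be dropped.

\begin{lemma}\label{lem:overlap}
For every $n\ge4$ there is a complete set with fewer than $n!\,p_n$ elements.
\end{lemma}

\begin{proof}
Let $\sigma=(\pi,\rho)$, where $\pi$ lists the elements as $1,2,\dots,n$ and $\rho$ lists them as $n,\dots,5,3,4,1,2$. Then $S_\sigma=\{(1,2),(3,4)\}$. Every $y\in Y_\sigma$ has $1\prec_y4$ or $3\prec_y2$, as otherwise
\[
y_1^+\le y_2^-<y_3^+\le y_4^-<y_1^+.
\]
So each placement represented by $\sigma$ is also represented by the sequence pair obtained by swapping $4$ and $1$ in $\rho$, or by the one obtained by swapping $2$ and $3$ in $\pi$. Each of these three sequence pairs has at most three south relations, while a bad quartet needs four. Hence all three are plane, and the set of plane sequence pairs stays complete when $\sigma$ is removed.
\end{proof}

\begin{thebibliography}{99}

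\bibitem{BB} M.~Bousquet-M\'elou and S.~Butler. Forest-like permutations. \emph{Annals of Combinatorics} 11 (2007), 335--354.

\bibitem{BGRR} M.~Bouvel, V.~Guerrini, A.~Rechnitzer, and S.~Rinaldi. Semi-Baxter and strong-Baxter: two relatives of the Baxter sequence. \emph{SIAM Journal on Discrete Mathematics} 32 (2018), 2795--2819.

\bibitem{FNS} \'E.~Fusy, E.~Narmanli, and G.~Schaeffer. On the enumeration of plane bipolar posets and transversal structures. arXiv:2105.06955.

\bibitem{GP} R.~L.~Graham and H.~O.~Pollak. On the addressing problem for loop switching. \emph{Bell System Technical Journal} 50 (1971), 2495--2519.

\bibitem{Guo} P.-N.~Guo, C.-K.~Cheng, and T.~Yoshimura. An O-tree representation of non-slicing floorplan and its applications. \emph{Proceedings of the 36th Design Automation Conference} (1999), 268--273.

\bibitem{Jerrum} M.~Jerrum. Complementary partial orders and rectangle packing. Technical report, University of Edinburgh, 1985.

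\bibitem{KMSW} R.~Kenyon, J.~Miller, S.~Sheffield, and D.~B.~Wilson. Bipolar orientations on planar maps and $\mathrm{SLE}_{12}$. \emph{Annals of Probability} 47 (2019), 1240--1269.

\bibitem{MS} K.~Mehlhorn and E.~M.~Schmidt. Las Vegas is better than determinism in VLSI and distributed computing. \emph{Proceedings of the 14th ACM Symposium on Theory of Computing} (1982), 330--337.

\bibitem{Murata} H.~Murata, K.~Fujiyoshi, S.~Nakatake, and Y.~Kajitani. VLSI module placement based on rectangle-packing by the sequence-pair. \emph{IEEE Transactions on Computer-Aided Design of Integrated Circuits and Systems} 15 (1996), 1518--1524.

\bibitem{RU} I.~Rival and J.~Urrutia. Representing orders on the plane by translating convex figures. \emph{Order} 4 (1988), 319--339.

\bibitem{RT} P.~Rosenstiehl and R.~E.~Tarjan. Rectilinear planar layouts and bipolar orientations of planar graphs. \emph{Discrete \& Computational Geometry} 1 (1986), 343--353.

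\bibitem{Silvanus} J.~Silvanus. \emph{Improved Cardinality Bounds for Rectangle Packing Representations}. PhD thesis, University of Bonn, 2019.

\bibitem{SV} J.~Silvanus and J.~Vygen. Few sequence pairs suffice: representing all rectangle placements. arXiv:1708.09779, 2017.

\bibitem{TT} R.~Tamassia and I.~G.~Tollis. A unified approach to visibility representations of planar graphs. \emph{Discrete \& Computational Geometry} 1 (1986), 321--341.

\end{thebibliography}

\end{document}
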